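\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{table}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Xns}{X_{\mathrm{ns}}^{+}}

\begin{document}

\title{On Beal's conjecture in signature $(3,4,17)$ and other signatures $(3,4,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $x^3+y^4=z^{17}$ has no solution in non-zero coprime integers. More generally, if $x^3+y^4=z^n$ has such a solution, then the prime factors $p\geq 17$ of $n$ all lie in one of four explicit sets of density $1/2$. For prime exponents $p\equiv\pm7\pmod{24}$, we reduce the equation to Serre's uniformity question. The fourth power restricts the quadratic twist which appears in the modular method, and we then compare symplectic types at $2$ and at $3$.
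\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$ be an integer and consider the generalized Fermat equation
\begin{equation}\label{eq:main}
x^3+y^4=z^n, \qquad x,y,z\in\mathbb Z.
\end{equation}
A solution is called \textit{non-trivial} if $xyz\neq0$ and \textit{primitive} if $x,y,z$ are pairwise coprime. \textbf{Beal's conjecture} predicts that \eqref{eq:main} has no non-trivial primitive solution. When $n$ is odd, changing signs shows that \eqref{eq:main} covers every ordering of the exponents $3,4,n$.

For each $n$ there are only finitely many primitive solutions, by a theorem of Darmon and Granville \cite{DG}. Siksek and Stoll \cite{SS} settled the case $n=5$. Since a solution of \eqref{eq:main} is also a solution of $a^2+b^3=c^n$, the case $n=7$ follows from the work of Poonen, Schaefer and Stoll \cite{PSS}, and the case $n=11$ follows, under the generalized Riemann hypothesis, from that of Freitas, Naskr\k{e}cki and Stoll \cite{FNS}. We know of no larger prime exponent for which \eqref{eq:main} has been solved. See \cite{RG} for a survey of the solved signatures, and \cite{Chocian} for a recent computer-assisted treatment of $(3,5,7)$.

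For a general prime $p$, it is shown in \cite{FNS} that the Frey curve of a solution of $a^2+b^3=c^p$ is congruent modulo $p$ to a quadratic twist of one of seven elliptic curves. Three of these have conductor $864$. One of them comes from Catalan's identity $3^2-2^3=1$, and so it can never be eliminated for that equation.

We observe that, when $a$ is a square, the traces of Frobenius at a few small primes almost determine the twist. For the two curves in the list with non-integral $j$-invariant no twist is left, and in Section~\ref{sec:even} we deduce the following.

\begin{thm}\label{thm:z}
Suppose that $n$ has a prime factor $p\geq17$. Then every non-trivial primitive solution of \eqref{eq:main} satisfies $\gcd(z,210)=1$.
\end{thm}

For the curves of conductor $864$ some twists do remain, because of the identities
\begin{equation}\label{eq:pseudo}
2^3+1^4=3^2,\qquad (-18)^3+9^4=3^6,\qquad (-9)^3+9^4=2^3\cdot3^6.
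\end{equation}
In each of them the exponent of $3$ on the right is $2$ modulo $4$. This determines the symplectic type of the congruence at $3$, which we compare with its type at $2$. We obtain our main result. Write $\cP(n)$ for the set of primes $p\geq17$ dividing $n$, and $\Xns(p)$ for the modular curve attached to the normalizer of a non-split Cartan subgroup. We call a rational point of $\Xns(p)$ \textit{exceptional} if it is neither a cusp nor a CM point.

\begin{thm}\label{thm:main}
If \eqref{eq:main} has a non-trivial primitive solution, then at least one of the following holds.
\begin{enumerate}
\item For every $p\in\cP(n)$ we have $p\equiv2\pmod3$, and $\Xns(p)$ has an exceptional point.
\item For every $p\in\cP(n)$ we have $p\equiv3\pmod4$, and $\Xns(p)$ has an exceptional point.
\item For every $p\in\cP(n)$, the integer $3$ is a square modulo $p$.
\item For every $p\in\cP(n)$, the integer $6$ is a square modulo $p$.
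\end{enumerate}
\end{thm}

The rational points of $\Xns(17)$ are known \cite{BDMTV}, so we can settle Beal's conjecture in signature $(3,4,17)$.

\begin{thm}\label{thm:17}
The equation $x^3+y^4=z^{17}$ has no non-trivial primitive solution.
\end{thm}

For other exponents we obtain the following.

\begin{coro}\label{coro:others}
Equation \eqref{eq:main} has no non-trivial primitive solution in either of the following cases.
\begin{enumerate}
\item The exponent $n$ is divisible by two primes $p,p'\geq17$ whose residues modulo $24$ form one of the pairs
\[
(1,7),\ (1,17),\ (5,7),\ (5,13),\ (7,13),\ (7,17),\ (13,17),\ (13,19),\ (17,19).
\]
\item The exponent $n$ is divisible by a prime $p\geq17$ such that $p\equiv\pm7\pmod{24}$ and $\Xns(p)$ has no exceptional point.
\end{enumerate}
Moreover, the number of $n\leq N$ for which \eqref{eq:main} has a non-trivial primitive solution is $O(N/\sqrt{\log N})$.
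\end{coro}

\begin{remark}
These results fall short of solving \eqref{eq:main} for all $n$. The only prime exponent that we settle unconditionally is $17$. A positive answer to Serre's uniformity question \cite{Serre} would give all sufficiently large primes $p\equiv\pm7\pmod{24}$. For the other primes our argument does not remove the curves attached to \eqref{eq:pseudo}. That the exponents with a solution have density zero already follows from \cite{DG} by the argument of Granville \cite{Granville} and Heath-Brown \cite{HB}, but that argument is ineffective and names no exponent.
\end{remark}

The comparison of symplectic types is due to Halberstadt and Kraus \cite{HK}. Its extension to primes of potentially good reduction was developed by Freitas \cite{Freitas}, by Freitas, Naskr\k{e}cki and Stoll \cite{FNS}, and by Freitas and Kraus \cite{FK}. Our contribution is the control of the twist, which makes these criteria applicable to the curves of conductor $864$. Apart from the results quoted, the proofs need only point counts over fields with at most $23$ elements.

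In Section~\ref{sec:even} we set up the modular method, study the twist and prove Theorem~\ref{thm:z}. In Section~\ref{sec:odd} we treat the remaining curves and prove Theorem~\ref{thm:main}. In Section~\ref{sec:examples} we specialize the exponent and prove Theorem~\ref{thm:17} and Corollary~\ref{coro:others}.

\section{The case $\gcd(z,6)>1$}\label{sec:even}

Over a field of characteristic different from $2$ and $3$, every elliptic curve has a model
\[
E_{a,b}:\ Y^2=X^3+3bX-2a,
\]
with invariants
\begin{equation}\label{eq:inv}
c_4=-144b,\qquad c_6=1728a,\qquad \Delta=-1728(a^2+b^3),\qquad j=\frac{1728b^3}{a^2+b^3}.
\end{equation}
Its quadratic twist by $d$ is $E_{a,b}^{(d)}=E_{d^3a,\,d^2b}$.

In this section and the next, $(x,y,z)$ is a non-trivial primitive solution of \eqref{eq:main}, the prime $p$ belongs to $\cP(n)$, and
\[
E=E_{y^2,\,x}
\]
is the Frey curve. Thus $\Delta(E)=-1728z^n$ and $j(E)=1728x^3/z^n$. At a prime $q\geq5$, the reduction of $E$ is good if $q\nmid z$ and multiplicative if $q\mid z$.

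\begin{lemma}\label{lem:nonCM}
The curve $E$ does not have complex multiplication.
\end{lemma}

\begin{proof}
Otherwise $j(E)$ is an integer, so $z^n\mid1728$. As $n\geq17$, this gives $z=\pm1$. Then $(-x,y^2)$ is an integral point with non-zero coordinates on one of the curves $Y^2=X^3\pm1$. It is classical that the only such points are $(2,\pm3)$, and $3$ is not a square.
\end{proof}

\subsection{Level lowering}

Put $D=\{\pm1,\pm2,\pm3,\pm6\}$. The following result combines modularity, Mazur's isogeny theorem and Ribet's level lowering theorem with a local study of the Frey curve.

\begin{thm}[{\cite[\S2]{FNS}}]\label{thm:FNS}
Let $p\geq17$ be prime and let $a,b,c$ be non-zero coprime integers with $a^2+b^3=c^p$. Then for some $d\in D$ the Galois module $E_{a,b}^{(d)}[p]$ is isomorphic to the $p$-torsion of one of the curves with Cremona labels
\[
27a1,\quad 54a1,\quad 96a1,\quad 288a1,\quad 864a1,\quad 864b1,\quad 864c1.
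\]
\end{thm}

Up to twists by elements of $D$, and a $3$-isogeny in the case of $27a1$, these are the curves $W=E_{a_0,b_0}$ of Table~\ref{table:curves}; see \cite{Cremona}. The table also records the traces of Frobenius that we shall need. They are computed from
\begin{equation}\label{eq:trace}
a_q(E_{a,b})=-\sum_{X\in\FF_q}\left(\frac{X^3+3bX-2a}{q}\right).
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{llllrrrrr}
\toprule
$W$ & $(a_0,b_0)$ & Twist class & $j(W)$ & $a_5$ & $a_7$ & $a_{11}$ & $a_{17}$ & $a_{23}$\\
\midrule
$W_A$ & $(1,0)$ & $27a$ & $0$ & $0$ & $1$ & & & \\
$W_B$ & $(0,1)$ & $288a$ & $1728$ & $-4$ & $0$ & & & \\
$W_1$ & $(1,2)$ & $864c$ & $1536$ & $2$ & $1$ & & & $6$\\
$W_2$ & $(3,-2)$ & $864b$ & $-13824$ & $-2$ & $3$ & $-6$ & & $6$\\
$W_3$ & $(3,-1)$ & $864a$ & $-216$ & $-1$ & $3$ & & & $6$\\
$W_4$ & $(13,7)$ & $54a$ & $9261/8$ & & $-1$ & & & \\
$W_5$ & $(10,-7)$ & $96a$ & $21952/9$ & & & & $6$ & \\
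\bottomrule
\end{tabular}
\medskip
\caption{The seven curves.}
\label{table:curves}
\end{table}

We apply Theorem~\ref{thm:FNS} to $(a,b,c)=(y^2,x,z^{n/p})$. It gives a curve $W$ of Table~\ref{table:curves} and an element $d\in D$, both possibly depending on $p$, such that
\begin{equation}\label{eq:cong}
E[p]\cong W^{(d)}[p].
\end{equation}

\begin{lemma}\label{lem:equal}
Suppose that $q\in\{5,7\}$, or that $q\in\{11,17,23\}$ and $a_q(W)=\pm6$. Then $q\nmid z$ and $a_q(E)=a_q(W^{(d)})$.
\end{lemma}

\begin{proof}
The curve $W^{(d)}$ has good reduction at $q$. By \eqref{eq:cong} and \cite[Proposition 3]{KO}, which allows $q=p$, we have
\[
a_q(W^{(d)})\equiv
\begin{cases}
a_q(E)\pmod p&\text{if } q\nmid z,\\
\pm(q+1)\pmod p&\text{if } q\mid z.
\end{cases}
\]
If $q\mid z$, then $p$ divides one of the numbers $q+1\pm a_q(W)$. For $q\leq7$ these are positive integers not exceeding $13$, by Hasse's bound. For the other $q$ they lie in $\{6,12,18,24,30\}$. Both contradict $p\geq17$, so $q\nmid z$. Hasse's bound now gives $|a_q(E)-a_q(W^{(d)})|\leq15$, so the congruence is an equality.
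\end{proof}

\subsection{Restrictions on the twist}

An isomorphism between two models $E_{a,b}$ multiplies $a$ by a sixth power. Over $\FF_q$, the quadratic character of $a$ is therefore an invariant of the curve. For certain small isogeny classes it is constant on the whole class.

\begin{lemma}\label{lem:finite}
Let $(q,t)$ be one of the pairs in Table~\ref{table:finite}, and let $E_{a,b}$ be an elliptic curve over $\FF_q$. If its trace of Frobenius is $t$, then $a$ is a non-zero square. If its trace is $-t$, then $a$ is not a square.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{rrrcll}
\toprule
$q$ & $t$ & $t^2-4q$ & $H(t^2-4q)$ & Representatives $(a,b)$ & $b^3/a^2$\\
\midrule
$5$ & $1$ & $-19$ & $1$ & $(1,1)$ & $1$\\
$7$ & $1$ & $-27$ & $2$ & $(1,0),\ (1,1)$ & $0,\ 1$\\
$7$ & $-3$ & $-19$ & $1$ & $(4,-1)$ & $3$\\
$11$ & $-6$ & $-8$ & $1$ & $(3,-2)$ & $4$\\
$17$ & $-6$ & $-32$ & $3$ & $(1,2),\ (1,3),\ (1,6)$ & $8,\ 10,\ 12$\\
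$23$ & $6$ & $-56$ & $4$ & $(1,2),\ (1,10),\ (3,-2),\ (3,-1)$ & $8,\ 11,\ 17,\ 5$\\
\bottomrule
\end{tabular}
\medskip
\caption{All elliptic curves over $\FF_q$ with trace $t$.}
\label{table:finite}
\end{table}

\begin{proof}
Since $q\nmid t$, Deuring's theorem \cite[Theorem 4.6]{Schoof} shows that there are exactly $H(t^2-4q)$ isomorphism classes of elliptic curves over $\FF_q$ with trace $t$. Here $H(t^2-4q)$ is the sum of the class numbers of the quadratic orders containing the order of discriminant $t^2-4q$.

By \eqref{eq:trace}, each representative in the table has trace $t$. The representatives in a row have different values of $b^3/a^2$, hence different $j$-invariants, so each row is a complete list. In every case $a$ is a non-zero square; note that $3\equiv5^2\pmod{11}$ and $3\equiv7^2\pmod{23}$. This proves the first assertion. The second follows on twisting by a non-square, which changes both the sign of the trace and the quadratic character of $a$.
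\end{proof}

We now use the fourth power in \eqref{eq:main}.

\begin{lemma}\label{lem:twist}
In \eqref{eq:cong}, write $W=E_{a_0,b_0}$. Then $da_0$ is a square modulo each of the following primes:
\[
\begin{array}{c|ccccc}
W & W_1 & W_2 & W_3 & W_4 & W_5\\ \hline
q & 7,\,23 & 7,\,11,\,23 & 5,\,7,\,23 & 7 & 17
\end{array}
\]
\end{lemma}

\begin{proof}
In each case Table~\ref{table:curves} gives $a_q(W^{(d)})=\pm t$ for a pair $(q,t)$ of Table~\ref{table:finite}. By Lemma~\ref{lem:equal}, the curve $E=E_{y^2,x}$ has good reduction at $q$ and the same trace. As $y^2$ is a square in $\FF_q$, Lemma~\ref{lem:finite} shows that this trace is not $-t$. So $W^{(d)}=E_{d^3a_0,\,d^2b_0}$ has trace $t$, and $d^3a_0$ is a square modulo $q$ by the same lemma.
\end{proof}

\subsection{Potentially multiplicative reduction}

We recall some standard facts; see \cite{ST} and \cite[Chapter V, \S\S5--6]{Silverman}. Let $\ell\in\{2,3\}$ and let $F$ be an elliptic curve over $\QQ_\ell$. If $v_\ell(j(F))\geq0$, then the image of inertia on $F[p]$ has order dividing $24$. If $v_\ell(j(F))<0$, then $F$ is the twist of a Tate curve by $-c_6(F)$, and the character of $\QQ_\ell(\sqrt{-c_6(F)})/\QQ_\ell$ is a quotient of $F[p]$. If in addition $p\nmid v_\ell(j(F))$, then the image of inertia contains an element of order $p$, so $F[p]$ has only one quotient of dimension one.

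\begin{prop}\label{prop:mult}
In \eqref{eq:cong}, the curve $W$ is neither $W_4$ nor $W_5$.
\end{prop}

\begin{proof}
Put $\ell=2$ if $W=W_4$, and $\ell=3$ if $W=W_5$. Then $v_\ell(j(W))$ is $-3$ or $-2$, respectively. By \eqref{eq:cong}, the image of inertia at $\ell$ on $E[p]$ has order divisible by $p$, so $v_\ell(j(E))<0$. Comparing the one-dimensional quotients, we find that $c_6(E)\,c_6(W^{(d)})$ is a square in $\QQ_\ell$. By \eqref{eq:inv}, this says that $da_0$ is a square in $\QQ_\ell$.

If $W=W_4$, then $13d$ is a square in $\QQ_2$, so $d=-3$. But $-39$ is not a square modulo $7$, contrary to Lemma~\ref{lem:twist}.

If $W=W_5$, then $10d$ is a square in $\QQ_3$, so $d\in\{1,-2\}$. But neither $10$ nor $-20$ is a square modulo $17$, again contrary to Lemma~\ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z}]
By Lemma~\ref{lem:equal}, neither $5$ nor $7$ divides $z$. Suppose that $\ell\mid z$ with $\ell\in\{2,3\}$. Then
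\[
v_\ell(j(E))=v_\ell(1728)-nv_\ell(z)
\]
is negative and prime to $p$. So the image of inertia at $\ell$ on $E[p]$ has order divisible by $p$, and \eqref{eq:cong} forces $v_\ell(j(W))<0$. Hence $W$ is $W_4$ or $W_5$, which contradicts Proposition~\ref{prop:mult}.
\end{proof}

\section{The case $\gcd(z,6)=1$}\label{sec:odd}

By Theorem~\ref{thm:z} we now know that $3\nmid z$, so
\begin{equation}\label{eq:v3}
v_3(\Delta(E))=3.
\end{equation}

\subsection{The remaining twists}

\begin{prop}\label{prop:three}
One of the following holds.
\begin{enumerate}
\item[(A)] For every $p\in\cP(n)$, the module $E[p]$ is a quadratic twist of $W_A[p]$.
\item[(B)] For every $p\in\cP(n)$, the module $E[p]$ is a quadratic twist of $W_B[p]$.
\item[(C)] There is a curve $F\in\{W_1,\,W_1^{(2)},\,W_2^{(3)},\,W_3^{(3)}\}$ such that $E[p]\cong F[p]$ for every $p\in\cP(n)$.
\end{enumerate}
In case {\rm(C)} we have $v_3(\Delta(F))\equiv1\pmod4$.
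\end{prop}

\begin{proof}
The only elements of $D$ that are squares modulo both $7$ and $23$ are $1$ and $2$, and $2$ is a square neither modulo $5$ nor modulo $11$. So Lemma~\ref{lem:twist} gives $d\in\{1,2\}$ if $W=W_1$, and $d=3$ if $W=W_2$ or $W=W_3$. Together with Proposition~\ref{prop:mult}, this gives one of the three alternatives for each individual $p$.

It remains to see that the alternative, and the curve $F$, do not depend on $p$. By Lemma~\ref{lem:equal}, the curves $E$ and $W^{(d)}$ have the same pair of traces $(a_5,a_7)$. This pair is $(0,\pm1)$ for twists of $W_A$ and $(\pm4,0)$ for twists of $W_B$. For the four curves in (C) it is
\[
(2,1),\qquad(-2,1),\qquad(2,-3),\qquad(1,-3),
\]
respectively. These possibilities are mutually exclusive. Finally, by \eqref{eq:inv} the discriminants of the four curves have $3$-adic valuations $5,5,9,9$.
\end{proof}

\subsection{Symplectic types at $2$ and $3$}

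Assume in this subsection that we are in case (C). For $p\in\cP(n)$, choose an isomorphism of Galois modules $\varphi_p\colon E[p]\to F[p]$. It raises the Weil pairing to a power $\mu_p\in\FF_p^\times$:
\[
e_F(\varphi_pP,\varphi_pQ)=e_E(P,Q)^{\mu_p}.
\]
We compute $\mu_p$ modulo squares in two ways. The two computations are instances of the symplectic criteria of \cite{Freitas,FNS,FK}. We include proofs, since we need the answers in a form that is independent of $p$.

Let $\ell\in\{2,3\}$ and let $I_\ell$ be an inertia group at $\ell$.

\begin{lemma}\label{lem:irred}
The group $I_\ell$ acts absolutely irreducibly on $E[p]$ and on $F[p]$.
\end{lemma}

\begin{proof}
The curve $F$ is a quadratic twist of a curve $F_0$ of conductor $2^5\cdot3^3$ with integral $j$-invariant, and it suffices to treat $F_0$. The group $I_\ell$ acts on the $p$-adic Tate module of $F_0$ through a finite group of order dividing $24$, which acts faithfully on $F_0[p]$. If this group were abelian, the representation would be of the form $\chi\oplus\chi^{-1}$ over $\overline{\QQ}_p$, and the conductor exponent at $\ell$ would be even. So the group is non-abelian. Its order is prime to $p$, so its faithful two-dimensional representation $F_0[p]$ is absolutely irreducible.
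\end{proof}

Both $E$ and $F$ have potentially good reduction at $\ell$. Let $\widetilde E$ and $\widetilde F$ be their reductions over $\overline{\FF}_\ell$. By \cite[\S2]{ST} there are homomorphisms
\[
\gamma_E\colon I_\ell\to\Aut(\widetilde E),\qquad \gamma_F\colon I_\ell\to\Aut(\widetilde F),
\]
independent of $p$, for which the reduction maps $E[p]\cong\widetilde E[p]$ and $F[p]\cong\widetilde F[p]$ are equivariant. These maps respect the Weil pairings.

Automorphisms of an elliptic curve act faithfully on its $p$-torsion. Hence $\gamma_E$ and $\gamma_F$ have the same kernel, and by Lemma~\ref{lem:irred} their images are non-abelian. We may therefore identify both reductions with the curve $S$ over $\overline{\FF}_\ell$ of $j$-invariant $0$.

\begin{lemma}\label{lem:degree}
Suppose that $u\in\End(S)$ has degree prime to $p$ and satisfies $u\gamma_E(\sigma)=\gamma_F(\sigma)u$ for all $\sigma\in I_\ell$. Then $\mu_p\deg u$ is a square modulo $p$.
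\end{lemma}

\begin{proof}
The endomorphism $u$ induces an $I_\ell$-isomorphism $E[p]\to F[p]$ that raises the Weil pairing to the power $\deg u$. By Lemma~\ref{lem:irred} and Schur's lemma, it is a scalar multiple of $\varphi_p$.
\end{proof}

\begin{lemma}\label{lem:two}
There is $m\in\{1,2\}$ such that $m\mu_p$ is a square modulo $p$ for every $p\in\cP(n)$.
\end{lemma}

\begin{proof}
Take $\ell=2$. The ring $\End(S)$ is the Hurwitz order, and $\Aut(S)\cong\mathrm{SL}_2(\FF_3)$. The non-abelian subgroups of $\Aut(S)$ are the whole group and the quaternion group of order $8$. So $\gamma_E$ and $\gamma_F$ have the same image and differ by an automorphism of it.

Each of the two groups has automorphism group $S_4$. All these automorphisms are given by conjugation by elements of $\Aut(S)\cup(1+i)\Aut(S)$, where $i\in\Aut(S)$ has order $4$. Such elements have degree $1$ or $2$. We obtain an endomorphism $u$ as in Lemma~\ref{lem:degree} which does not depend on $p$, and we take $m=\deg u$.
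\end{proof}

\begin{lemma}\label{lem:threeadic}
For every $p\in\cP(n)$, the element $3\mu_p$ is a square modulo $p$.
\end{lemma}

\begin{proof}
Take $\ell=3$. Now
\[
\Aut(S)=\langle\omega,\iota\rangle,\qquad \omega^2+\omega+1=0,\qquad \iota^2=-1,\qquad \iota\omega\iota^{-1}=\omega^{-1}.
\]
This group has order $12$ and its proper subgroups are abelian. So $\gamma_E$ and $\gamma_F$ are surjective, and $\gamma_F=\alpha\circ\gamma_E$ for an automorphism $\alpha$ of $\Aut(S)$. The action on invariant differentials is a character $\kappa\colon\Aut(S)\to\overline{\FF}_3^\times$ of order $4$, with kernel $\langle\omega\rangle$.

Choose $\pi$ with $\pi^{12}=3$, and for $\sigma\in I_3$ let $\theta(\sigma)$ be the residue class of $\sigma(\pi)/\pi$. The character $\theta$ has order $4$. The invariant differential of a good model of $E$ is obtained from that of the given model by scaling by $\pi^{v_3(\Delta(E))}$ times a unit, and likewise for $F$. Since inertia acts trivially on the residue field, it follows that
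\[
\kappa\circ\gamma_E=\theta^{\epsilon v_3(\Delta(E))},\qquad \kappa\circ\gamma_F=\theta^{\epsilon v_3(\Delta(F))},
\]
where $\epsilon=\pm1$ depends only on conventions. By \eqref{eq:v3} and Proposition~\ref{prop:three}, the two valuations are $3$ and $1$ modulo $4$. Hence $\kappa\circ\alpha=\kappa^{-1}$.

The endomorphism $u_0=1+2\omega$ has degree $3$. It commutes with $\omega$ and anticommutes with $\iota$. So conjugation by $u_0$ is an automorphism of $\Aut(S)$ that also inverts $\kappa$. The automorphisms preserving $\kappa$ are the six maps $\omega\mapsto\omega^{\pm1}$, $\iota\mapsto\iota\omega^k$, and these are exactly the inner ones. Thus $\alpha$ is conjugation by $u=gu_0$ for some $g\in\Aut(S)$. As $\deg u=3$, Lemma~\ref{lem:degree} completes the proof.
\end{proof}

\subsection{The curves with complex multiplication}

For cases (A) and (B) we use the following theorem of Bilu, Parent and Rebolledo.

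\begin{thm}[\cite{BPR}]\label{thm:BPR}
Let $p\geq11$ be a prime different from $13$. If the mod $p$ Galois image of an elliptic curve over $\QQ$ lies in the normalizer of a split Cartan subgroup, then the curve has complex multiplication.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $\cP(n)$ is empty. Otherwise we apply Proposition~\ref{prop:three}.

In case (A) put $K=\QQ(\sqrt{-3})$, and in case (B) put $K=\QQ(\sqrt{-1})$. The curve $W_A$, respectively $W_B$, has complex multiplication by $\mathcal O_K$. So for each $p\in\cP(n)$, the Galois image on $E[p]$ lies in the normalizer of a Cartan subgroup isomorphic to $(\mathcal O_K/p)^\times$. By Lemma~\ref{lem:nonCM} and Theorem~\ref{thm:BPR}, this Cartan subgroup is not split. Hence $p$ is inert in $K$, and $E$ gives an exceptional point of $\Xns(p)$. This is (1) in case (A) and (2) in case (B).

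In case (C), Lemmas~\ref{lem:two} and~\ref{lem:threeadic} show that $3m$ is a square modulo every $p\in\cP(n)$. This is (3) if $m=1$ and (4) if $m=2$.
\end{proof}

\section{Examples of exponents $n$}\label{sec:examples}

Table~\ref{table:classes} lists the residue classes allowed by each alternative of Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
Alternative & Condition & $p\bmod24$\\
\midrule
(1) & $p\equiv2\pmod3$ & $5,\ 11,\ 17,\ 23$\\
(2) & $p\equiv3\pmod4$ & $7,\ 11,\ 19,\ 23$\\
(3) & $3$ is a square modulo $p$ & $1,\ 11,\ 13,\ 23$\\
(4) & $6$ is a square modulo $p$ & $1,\ 5,\ 19,\ 23$\\
\bottomrule
\end{tabular}
\medskip
\caption{The possible residues of the primes in $\cP(n)$.}
\label{table:classes}
\end{table}

\subsection{The exponent $17$}

Balakrishnan, Dogra, M\"uller, Tuitman and Vonk proved the following by the quadratic Chabauty method.

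\begin{thm}[\cite{BDMTV}]\label{thm:BDMTV}
The curve $\Xns(17)$ has exactly seven rational points, and all of them are CM points.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:17}]
Suppose that there is a non-trivial primitive solution with $n=17$. By Table~\ref{table:classes}, only alternative (1) of Theorem~\ref{thm:main} is possible. It gives an exceptional point of $\Xns(17)$, which contradicts Theorem~\ref{thm:BDMTV}.
\end{proof}

\subsection{Other exponents}

\begin{proof}[Proof of Corollary \ref{coro:others}]
None of the nine pairs in part (1) is contained in a row of Table~\ref{table:classes}, so all four alternatives of Theorem~\ref{thm:main} fail. In part (2), the residues $7$ and $17$ occur only in the first two rows, and both of these require an exceptional point of $\Xns(p)$.

Finally, each row omits four of the eight invertible classes modulo $24$. By the upper bound sieve, the number of $n\leq N$ having no prime factor $p\geq17$ in four given invertible classes is $O(N/\sqrt{\log N})$. Summing over the four rows gives the last assertion.
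\end{proof}

For example, \eqref{eq:main} has no non-trivial primitive solution when $n$ is a multiple of $19\cdot37$, $19\cdot41$ or $29\cdot31$.

\end{document}
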